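\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\tr{\mathrm{Tr}\,}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\bn{\mathbf{n}}
\def\pb#1{\left\{#1\right\}}

\begin{document}

\begin{center}
{\Large\bf Koopman-von Neumann Density Matrix in the Mean-Field Limit: Closure of the BBGKY Hierarchy and Classical Entanglement}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the BBGKY hierarchy for Koopman-von Neumann density matrices in the mean-field limit. The pair potential is smooth, and the initial state is a pure or mixed product state of Sobolev regularity $s>1/3$. The solution is the state transported by the Vlasov flow, multiplied by an explicit influence functional. We show that the hierarchy closes on a Hartree-type equation for $H^{1/2}$ data and that this exponent is optimal. For compactly supported pure states and nondegenerate potentials we find a necessary and sufficient condition for factorization. For data with a jump we compute the limit. It is a mixed state, so that classical entanglement survives at $N=\infty$ although the distribution functions factorize.
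\end{abstract}

\section{Introduction}

Classical and quantum physics pass from a large system to a small part of it in different ways. In the first case one integrates a probability density over the unobserved particles. In the second one takes a partial trace, and the result can be mixed even if the whole system is pure. Koopman-von Neumann (KvN) theory \cite{Koopman,Neumann} makes the second operation available in classical mechanics. Its states are wave functions on phase space, and the squared modulus is the distribution function. Kluso\v{n} \cite{Kluson} recently studied the reduced density matrices of this theory and wrote a BBGKY hierarchy for them. He left open the role of entanglement and of mixed states.

The diagonal of this hierarchy is well understood in the mean-field limit. For smooth forces it closes on the Vlasov equation, however rough the initial density is \cite{BH,Dobrushin}. Recent work extends the Vlasov limit to singular forces \cite{DJ1,NN,DJ2}. Less is known off the diagonal. A Hartree-type equation for the KvN wave function, the Hamiltonian Vlasov equation, was introduced in \cite{FKS,Neiss}. Neiss and Pickl \cite{NP}, in the work closest to ours, derived it from the $N$-particle dynamics for pure states. They allow $C^3$ potentials, which are less smooth than ours, and they use bounds on two derivatives of the wave function.

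It is natural to ask whether the whole hierarchy closes whenever its diagonal does. We show that it does not, and we determine what happens instead.
\begin{itemize}
\item We solve the hierarchy up to an error $O(N^{-(3s-1)/2}\log N)$ in trace norm, for pure or mixed product data in $H^s$ with $1/3<s\le1/2$ (Theorem~\ref{main}).
\item Let $m(R)$ be the weight of Fourier modes above $R$ in the initial state. The density matrices factorize if $R\,m(R)\to0$, and for $H^{1/2}$ data they converge to a solution of the Hamiltonian Vlasov equation (Theorem~\ref{closure}).
\item For nondegenerate potentials and compactly supported pure states in $H^s$, $s>1/3$, the condition $R\,m(R)\to0$ is also necessary (Theorem~\ref{converse}).
\item For data with a jump, such as the waterbag distributions of plasma physics, the limit is an explicit mixed state whose purity initially decreases linearly in time (Theorem~\ref{jump}).
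\end{itemize}
These effects come from the recoil of the unobserved particles. The corresponding term is missing from the hierarchy of \cite{Kluson}, and we restore it.

Several ideas are borrowed. The form of the solution is that of a Feynman-Vernon influence functional \cite{FV}, and the recoil is described by a dressed potential in the sense of Rostoker \cite{Rostoker}. As in \cite{DJ2}, where smooth positive densities are considered, we construct an approximate solution of the Liouville equation and estimate its defect under a product law. The condition $R\,m(R)\to0$ is the analogue of Feller's condition for the weak law of large numbers \cite{Feller}. Poisson effects caused by jumps of a density are familiar in statistics \cite{IH}.

In section~\ref{second} we fix the setting and derive the complete hierarchy. We solve it in section~\ref{third}. Section~\ref{fourth} treats its closure and section~\ref{fifth} treats discontinuous data. Section~\ref{sixth} contains a summary and open problems.

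\section{Koopman-von Neumann theory and its BBGKY hierarchy}\label{second}

Let $\Gamma=\R^{2d}$ be the one-particle phase space, with points $z=(q,p)$ and bracket $\pb{A,B}=\nabla_qA\cdot\nabla_pB-\nabla_pA\cdot\nabla_qB$. A real function $h$ defines a vector field and a Liouville operator,
\begin{equation}
X_h=(\nabla_ph,-\nabla_qh),\qquad L_h=i\pb{h,\cdot}=-iX_h\cdot\nabla ,
\end{equation}
and $e^{-i\epsilon L_h}u=u\circ\exp(-\epsilon X_h)$. We consider the Hamiltonian
\begin{equation}
H_N=\sum_{i=1}^N\frac{|p_i|^2}{2}+\frac1N\sum_{i<j}V(q_i-q_j).
\end{equation}
Throughout the paper $V$ is real and even, and
\begin{equation}\label{V}
V(q)=\int e^{ik\cdot q}\,\nu(dk),\qquad \int(1+|k|)^j\,|\nu|(dk)<\infty\quad\text{for all }j .
\end{equation}
This includes Schwartz potentials, smooth periodic potentials and the softened Coulomb potential $\pm(1+|q|^2)^{-1/2}$.

The initial state is $\gamma^{\otimes N}$, where $\gamma$ is a density matrix on $L^2(\Gamma)$. We purify it by writing $\gamma(z,z')=\langle\phi(z'),\phi(z)\rangle_{\mathcal K}$, where $\mathcal K$ is an auxiliary Hilbert space and $\phi\in L^2(\Gamma;\mathcal K)$ is a unit vector. Pure states have $\mathcal K=\mathbb C$. The initial distribution function is $f_0=|\phi|^2$, and the wave function solves
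\begin{equation}
\partial_t\psi_t=\pb{H_N,\psi_t},\qquad \psi_0=\phi^{\otimes N}.
\end{equation}
The reduced density matrix $\rho_{N,n}(t)$ is the partial trace of $|\psi_t\rangle\langle\psi_t|$ over the last $M=N-n$ particles and all auxiliary spaces. We call the first $n$ particles tagged and write $Z=(z_1,\dots,z_n)$. The other particles form the background.

Suppose for the moment that the data are smooth and decay rapidly. We differentiate the kernel $\rho_n(Z;Z')$ of $\rho_{N,n}$ in time. The part of $H_N$ that involves only the background gives a total derivative. The interaction of a tagged particle $j$ with a background particle $y=(q_y,p_y)$ gives the operator $\nabla V(q_j-q_y)\cdot(\nabla_{p_j}-\nabla_{p_y})$ acting on $\psi$, and the same operator with primed $z_j$ acting on $\bar\psi$. We integrate by parts in $p_y$ in the term where $\nabla_{p_y}$ acts on $\bar\psi$. The result is
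\begin{align}
\partial_t\rho_n={}&\pb{H_n(Z)+H_n(Z'),\rho_n}\nonumber\\
&+\frac MN\sum_{j=1}^n\int dy\,\big[\nabla V(q_j-q_y)\cdot\nabla_{p_j}+\nabla V(q'_j-q_y)\cdot\nabla_{p'_j}\big]\rho_{n+1}(Z,y;Z',y)\nonumber\\
&-\frac MN\sum_{j=1}^n\int dy\,\big[\nabla V(q_j-q_y)-\nabla V(q'_j-q_y)\big]\cdot\nabla_{p_y}\rho_{n+1}(Z,y;Z',y')\Big|_{y'=y},\label{hier}
\end{align}
where $H_n$ is the part of $H_N$ that involves only tagged particles.

The first two lines are the hierarchy of \cite{Kluson}. The third line is the recoil term, which was dropped there as a total derivative. It vanishes on the diagonal but not in general. For example, let $\phi=e^{i\lambda\cdot p}\phi_0$ with $\phi_0$ real, and let $W_0(q)=\int V(q-q_y)f_0(y)dy$. For $n=1$ and $t=0$ the recoil term equals
\[
-i\,\frac MN\,\lambda\cdot[\nabla W_0(q)-\nabla W_0(q')]\,\gamma(z,z').
\]
For rough data this term need not be defined. We therefore work directly with the partial traces $\rho_{N,n}(t)$, which always exist.

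We measure regularity in all $2d$ phase space variables. We write $\gamma\in H^s$ if $\tr\gamma(1-\Delta)^s=\|\phi\|_{H^s}^2<\infty$, and we put
\begin{equation}
m(R)=\tr\big(\gamma\,\mathbf 1_{|\nabla|>R}\big),\qquad
\phi_R=\frac{\mathbf 1_{|\nabla|\le R}\,\phi}{\|\mathbf 1_{|\nabla|\le R}\,\phi\|}.
\end{equation}
Since $\langle\phi,\phi_R\rangle^2=1-m(R)$, we have for $M\ge2$
\begin{equation}\label{trunc}
\|\phi-\phi_R\|^2\le2m(R),\qquad \|\phi^{\otimes M}-\phi_R^{\otimes M}\|^2\le M\,m(R).
\end{equation}
If $\gamma\in H^s$ with $s\le1/2$, then for large $R$
\begin{equation}\label{bern}
m(R)\le CR^{-2s},\qquad \|\nabla\phi_R\|\le CR^{1-s},\qquad \|\phi_R\|_{H^{1/2}}^2\le CR^{1-2s}.
\end{equation}
Here and below $0\le t\le T$ and $N$ is large. Constants may depend on $d,V,T,n,s$ and $\|\phi\|_{H^s}$. The norm of $C^j$ is the supremum of the derivatives of orders $0,\dots,j$. Multiplication by a $C^1$ function is bounded on $L^2$ and $H^1$, hence on $H^{1/2}$. For a vector field $c$ this gives
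\begin{equation}\label{half}
|\langle u,c\cdot\nabla u\rangle|\le C\|c\|_{C^1}\|u\|_{H^{1/2}}^2 .
\end{equation}

\section{Reduced density matrix in the mean-field limit}\label{third}

In this section $\gamma\in H^s$ with $1/3<s\le1/2$. We first describe how the background responds to a tagged particle, and then use this response to approximate $\psi_t$ in norm.

Let $\mathcal M$ be the set of positive measures on $\Gamma$ of mass at most one. For $\mu\in\mathcal M$ let $\Phi^\mu_t$ be the Vlasov flow, with position component $Q^\mu_t$. It is the flow of the Hamiltonian $|p|^2/2+W_t^\mu(q)$, where
\begin{equation}
W_t^\mu(q)=\int A_t^\mu(q,y)\,\mu(dy),\qquad A^\mu_t(q,y)=V(q-Q_t^\mu(y)).
\end{equation}
It exists and is unique by the usual contraction argument \cite{BH,Dobrushin}. All derivatives of $W^\mu_t$ are bounded uniformly in $\mu$, and hence so are all derivatives of $\Phi_t^\mu$ of positive order. We omit the superscript when $\mu=f_0$.

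We define the dressed potential $w_t^\mu$ by the Volterra equation
\begin{equation}\label{volt}
w_t^\mu(q,y)=A_t^\mu(q,y)+\int_0^td\tau\int\mu(dy')\pb{A_t^\mu(q,\cdot),\,w_\tau^\mu(Q_\tau^\mu(\cdot),y)}(y').
\end{equation}
The integral term contains only the first $q$-derivative of $w_\tau^\mu$. Picard iteration therefore gives a unique solution that is bounded in $C^1$ as a function of $q$. All its derivatives in $(q,y)$ are bounded uniformly in $\mu$. Inserting (\ref{V}) on the right of (\ref{volt}) gives
\begin{equation}\label{fourw}
w^\mu_t(q,y)=\int e^{ik\cdot q}\,\hat w^\mu_t(k,y)\,\nu(dk),\qquad |\partial_y^\alpha\hat w_t^\mu(k,y)|\le C_\alpha(1+|k|)^{|\alpha|+1}.
\end{equation}

For a background configuration $\mathbf y=(y_1,\dots,y_M)$ put $\mu_{\mathbf y}=N^{-1}\sum_j\delta_{y_j}$. Since $\nabla V(0)=0$, the map $\Phi_t^{\rm bg}(\mathbf y)=(\Phi_t^{\mu_{\mathbf y}}(y_j))_{j\le M}$ is the exact flow of the background in the absence of the tagged particles. We claim that
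\begin{equation}\label{resp}
\nabla_{y_j}\big[W_t^{\mu_{\mathbf y}}(q)\big]=\frac1N(\nabla_yw_t^{\mu_{\mathbf y}})(q,y_j).
\end{equation}
Indeed, a variation $\delta W$ of the potential changes a function $F\circ\Phi_t$ by $\int_0^t\pb{F\circ\Phi_t,\delta W_\tau\circ Q_\tau}d\tau$. Differentiate $W_t^{\mu_{\mathbf y}}(q)=N^{-1}\sum_lA_t^{\mu_{\mathbf y}}(q,y_l)$ with respect to $y_j$ and use this formula. One finds that $N$ times the left side of (\ref{resp}) solves the $y$-derivative of (\ref{volt}) at $y=y_j$. Uniqueness proves the claim.

We also need to know how these objects depend on $\mu$.

\begin{lemma}\label{stab}
For every $t\le T$ and $\mu'\in\mathcal M$ there is a seminorm on signed measures,
\begin{equation}\label{semi}
[\lambda]_{\mu'}=\int\Big|\int F_\omega\,d\lambda\Big|\,\Lambda(d\omega),\qquad \|F_\omega\|_{C^1}\le1,\qquad\int\Lambda(d\omega)\le C,
\end{equation}
with $\Lambda$ a positive measure, such that for all $\mu\in\mathcal M$
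\[
\|W_t^\mu-W_t^{\mu'}\|_{C^1}+\sup_q\|w_t^\mu(q,\cdot)-w_t^{\mu'}(q,\cdot)\|_{C^2}\le[\mu-\mu']_{\mu'} .
\]
\end{lemma}

\begin{proof}
Put $\lambda=\mu-\mu'$ and $\delta_t=\|\Phi^\mu_t-\Phi_t^{\mu'}\|_{C^2}$. The characteristic equations and (\ref{V}) give
\[
\delta_t\le C\int_0^t\|W^\mu_\tau-W^{\mu'}_\tau\|_{C^3}\,d\tau,\qquad
\|W^\mu_t-W^{\mu'}_t\|_{C^3}\le C\delta_t+Cd_t,
\]
where
\[
d_t=\int(1+|k|)^3\Big|\int e^{-ik\cdot Q_t^{\mu'}}d\lambda\Big|\,|\nu|(dk).
\]
Hence $\delta_t\le C\int_0^td_\tau\,d\tau$ by Gronwall's inequality.

Let $\eta_t$ be the supremum of $|\partial_q^\alpha\partial_y^\beta(w_t^\mu-w_t^{\mu'})|$ over $q,y$ and $|\alpha|\le1$, $|\beta|\le2$. Subtracting the two equations (\ref{volt}) gives
\[
\eta_t\le C\delta_t+C\int_0^t(\delta_\tau+\eta_\tau+d_{t,\tau})\,d\tau .
\]
The term $d_{t,\tau}$ comes from the change of the measure of integration. By (\ref{V}) and (\ref{fourw}) we can take
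\[
d_{t,\tau}=\iint(1+|k|)(1+|k'|)^3\Big|\int\pb{e^{-ik\cdot Q_t^{\mu'}},e^{ik'\cdot Q_\tau^{\mu'}}}d\lambda\Big|\,|\nu|(dk)|\nu|(dk').
\]
The test functions in $d_t$ and $d_{t,\tau}$ do not depend on $\mu$, and their $C^1$ norms grow polynomially in $k,k'$. Both expressions therefore have the form (\ref{semi}). This form is preserved by sums and time integrals, so Gronwall's inequality for $\eta_t$ finishes the proof.
\end{proof}

Let $\|\cdot\|_*$ be the norm dual to $C^1$, and let $y_1,\dots,y_l$ be independent with law $\pi$. From (\ref{semi}) and Minkowski's inequality we get
\begin{equation}\label{lln}
[\lambda]_{\mu'}\le C\|\lambda\|_*,\qquad \E\Big[\sum_{j=1}^l(\delta_{y_j}-\pi)\Big]_{\mu'}^2\le C\,l .
\end{equation}

The next lemma is the main estimate. It controls a fluctuating displacement of all background particles. A term-by-term bound would give $N^{-1/2}\|\nabla u\|$, which is too large for the discontinuous data that we want to include.

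\begin{lemma}\label{fluct}
Let $\beta^\mu$, $\mu\in\mathcal M$, be vector fields on $\Gamma$ with
\[
\|\beta^\mu-\beta^{\mu'}\|_{C^1}\le C[\mu-\mu']_{\mu'},\qquad \|\beta^{f_0}\|_{C^1}\le C/N .
\]
Let $u\in H^1(\Gamma;\mathcal K)$ be a unit vector such that $\pi=|u|^2dy$ obeys $\|\pi-f_0\|_*\le CN^{-1/2}$. Then
\[
\Big\|\frac1N\sum_{j=1}^M\beta^{\mu_{\mathbf y}}(y_j)\cdot\nabla_{y_j}u^{\otimes M}\Big\|
\le C\Big(\frac{\log N}{N}\|\nabla u\|+\frac{1}{\sqrt N}\|u\|^2_{H^{1/2}}\Big).
\]
\end{lemma}

\begin{proof}
Split $\{1,\dots,M\}$ into two blocks whose sizes differ by at most one, and repeat until only singletons remain. This gives a binary tree of depth at most $\lceil\log_2M\rceil$. The blocks of depth $l$ are disjoint and have size at most $2^{1-l}M$. For a block $B$ with parent $B^+$ put
\[
\mu_B=\frac1N\sum_{j\notin B}\delta_{y_j}+\frac{|B|}{N}\pi,\qquad c_B=\beta^{\mu_B}-\beta^{\mu_{B^+}}.
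\]
For the root put $c_B=\beta^{\mu_B}$. Then for every $j$
\begin{equation}\label{tele}
\beta^{\mu_{\mathbf y}}=\big(\beta^{\mu_{\mathbf y}}-\beta^{\mu_{\{j\}}}\big)+\sum_{B\ni j}c_B .
\end{equation}
The first term is bounded by $C/N$, so it contributes at most $CN^{-1}\|\nabla u\|$ to the norm in the statement.

The field $c_B$ does not depend on the variables in $B$. Moreover $\mu_{B^+}$ does not depend on the variables in $B^+$, and
\[
\mu_B-\mu_{B^+}=\frac1N\sum_{j\in B^+\setminus B}(\delta_{y_j}-\pi).
\]
We condition on the variables outside $B^+$ and apply (\ref{lln}) with $\mu'=\mu_{B^+}$. Under $\pi^{\otimes M}$ this gives
\begin{equation}\label{cB}
\E\|c_B\|^2_{C^1}\le C|B|/N^2 .
\end{equation}
The same bound holds for the root, by the assumptions on $\pi$ and $\beta^{f_0}$.

For a fixed vector field $c$ and $b=|B|$, expanding the square gives
\[
\Big\|\sum_{j\in B}c(y_j)\cdot\nabla_{y_j}u^{\otimes B}\Big\|^2=b\,\|c\cdot\nabla u\|^2+b(b-1)\,|\langle u,c\cdot\nabla u\rangle|^2 .
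\]
We use this with $c=c_B$, apply (\ref{half}), and integrate over the variables outside $B$. By (\ref{cB}),
\[
\Big\|\sum_{j\in B}c_B(y_j)\cdot\nabla_{y_j}u^{\otimes M}\Big\|\le C\frac{|B|}{N}\Big(\|\nabla u\|+\sqrt{|B|}\,\|u\|^2_{H^{1/2}}\Big).
\]
The blocks of depth $l$ contribute at most $C(\|\nabla u\|+2^{-l/2}\sqrt N\|u\|_{H^{1/2}}^2)$ in total. Summing over $l$ and dividing by $N$ proves the lemma.
\end{proof}

We now pass to the interaction picture,
\begin{equation}
\tilde\psi_t(Z,\mathbf y)=\psi_t\big(\Phi_t(z_1),\dots,\Phi_t(z_n),\Phi_t^{\rm bg}(\mathbf y)\big).
\end{equation}
The background flow acts unitarily on variables that are traced out. With $U_tu=u\circ\Phi_t^{-1}$, the reduced density matrix of $\tilde\psi_t$ is therefore
\begin{equation}
\tilde\rho_{N,n}(t)=(U_t^*)^{\otimes n}\rho_{N,n}(t)\,U_t^{\otimes n}.
\end{equation}
The change of variables is canonical, so $\partial_t\tilde\psi_t+X_{I_t}\cdot\nabla\tilde\psi_t=0$ with
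\begin{equation}\label{I}
I_t=\sum_{i\le n}\big(W_t^{\mu_{\mathbf y}}-W_t\big)(Q_t(z_i))+\frac1N\sum_{i<l\le n}V\big(Q_t(z_i)-Q_t(z_l)\big).
\end{equation}
Let $a^\mu$ be the Hamiltonian vector field in the variable $Z$ of the expression (\ref{I}) with $\mu$ in place of $\mu_{\mathbf y}$. The $Z$-component of $X_{I_t}$ is $a^{\mu_{\mathbf y}}$, and Lemma~\ref{stab} gives
\begin{equation}\label{a}
|a^\mu-a^{\mu'}|\le C[\mu-\mu']_{\mu'},\qquad|a^{f_0}|\le C/N .
\end{equation}
By (\ref{resp}), the $y_j$-component of $X_{I_t}$ is $N^{-1}X_{v^{\mu_{\mathbf y}}}(y_j)$, where $v^\mu=\sum_iw_t^\mu(Q_t(z_i),\cdot)$.

This suggests defining the recoil Hamiltonians and the recoil operator by
\begin{equation}\label{h}
h_{t,z}(y)=\int_0^tw_\tau(Q_\tau(z),y)\,d\tau,\qquad h_{t,Z}=\sum_{i\le n}h_{t,z_i},\qquad S_Z=e^{-iL_{h_{t,Z}}/N}.
\end{equation}
All derivatives of $h_{t,Z}(y)$ in $(Z,y)$ are bounded, and $\partial_th_{t,Z}=v^{f_0}$. Our approximate solution is
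\begin{equation}
\Theta_t(Z,\mathbf y)=\phi_r^{\otimes n}(Z)\otimes u^{\otimes M}(\mathbf y),\qquad u=S_Z\phi_R,\qquad r=N^{1/2},\quad R=N^{3/2}.
\end{equation}

We have $u=\phi_R\circ G_Z^{-1}$ with $G_Z=\exp(X_{h_{t,Z}}/N)$. Let $\partial$ be a derivative in $t$ or in a component of $Z$. Then $\partial u=-(\partial G_Z\circ G_Z^{-1})\cdot\nabla u$. The variational equation of the flow gives $\partial G_Z\circ G_Z^{-1}=N^{-1}X_{\partial h_{t,Z}}+O(N^{-2})$ in $C^1$. Hence
\begin{equation}
\partial_{Z_\alpha}u=\frac1N\,c_\alpha\cdot\nabla u,\qquad \partial_tu=\frac1N\,(-X_{v^{f_0}}+e)\cdot\nabla u,
\end{equation}
with $\|c_\alpha\|_{C^1}\le C$ and $\|e\|_{C^1}\le C/N$. The defect of $\Theta_t$ is thus
\begin{align}
(\partial_t+X_{I_t}\cdot\nabla)\Theta_t={}&\big(a^{\mu_{\mathbf y}}\cdot\nabla_Z\phi_r^{\otimes n}\big)\otimes u^{\otimes M}\nonumber\\
&+\phi_r^{\otimes n}\otimes\frac1N\sum_{j}\beta^{\mu_{\mathbf y}}(y_j)\cdot\nabla_{y_j}u^{\otimes M},\label{defect}
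\end{align}
where
\[
\beta^\mu=X_{v^\mu}-X_{v^{f_0}}+\sum_\alpha a^\mu_\alpha c_\alpha+e .
\]

We check the hypotheses of Lemma~\ref{fluct}, uniformly in $t$ and $Z$. Those on $\beta^\mu$ follow from Lemma~\ref{stab} and (\ref{a}). Since $G_Z$ moves points by $O(1/N)$,
\[
\||u|^2-f_0\|_*\le C/N+2\|\phi_R-\phi\|\le CN^{-1/2}.
\]
The operators $S_Z$ are uniformly bounded on $H^1$ and $H^{1/2}$, so $u$ obeys the last two bounds in (\ref{bern}).

By (\ref{lln}) and (\ref{a}), the mean of $|a^{\mu_{\mathbf y}}|^2$ under $(|u|^2)^{\otimes M}$ is at most $C/N$. This bounds the first term of (\ref{defect}), and Lemma~\ref{fluct} bounds the second. The norm of the defect is at most
\[
C\big(N^{-1/2}r^{1-s}+N^{-1}R^{1-s}\log N+N^{-1/2}R^{1-2s}\big).
\]
By (\ref{trunc}), replacing $\phi_r$ and $\phi_R$ by $\phi$ in $\Theta_t$ costs at most $C(r^{-s}+N^{1/2}R^{-s})$. With our choice of $r$ and $R$, all five terms are bounded by a constant times
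\[
\varepsilon_N=N^{-(3s-1)/2}\log N .
\]
The flow of $X_{I_t}$ preserves volume, so Duhamel's formula gives
\begin{equation}\label{norm}
\big\|\tilde\psi_t-\phi^{\otimes n}(Z)\otimes(S_Z\phi)^{\otimes M}\big\|\le C\varepsilon_N .
\end{equation}
The partial trace of the second vector has the kernel $\gamma^{\otimes n}(Z,Z')\mathcal F_N(Z,Z')$, where
\begin{equation}\label{F}
\mathcal F_N(Z,Z')=\langle S_{Z'}\phi,S_Z\phi\rangle^M=\big[\tr(S_Z\gamma S_{Z'}^*)\big]^{M}
\end{equation}
is the influence functional.

We can simplify $\mathcal F_N$ further. The maps $G_Z^{-1}\circ G_{Z'}$ and $\exp(-X_{h_{t,Z}-h_{t,Z'}}/N)$ differ by $O(N^{-2})$, and both are $O(1/N)$-close to the identity in $C^1$. Their convex combinations are diffeomorphisms with Jacobian near one. Integrating along this segment, we find that the compositions of $\phi_R$ with the two maps differ by at most $CN^{-2}\|\nabla\phi_R\|$ in $L^2$. After taking $M$-th tensor powers and using (\ref{trunc}), the total error is at most $C(N^{-1}R^{1-s}+N^{1/2}R^{-s})\le C\varepsilon_N$. We have proved our main result.

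\begin{theorem}\label{main}
Let $V$ obey (\ref{V}) and let $\gamma\in H^s$ with $1/3<s\le1/2$. For every $n$ and $T$, the estimate (\ref{norm}) holds for $t\le T$, and
\begin{equation}\label{sol}
\sup_{t\le T}\big\|\tilde\rho_{N,n}(t)-\gamma^{\otimes n}\cdot\mathcal F_N\big\|_1\le CN^{-(3s-1)/2}\log N ,
\end{equation}
where the dot denotes the product of kernels. Moreover, with $\chi_h(\epsilon)=\tr(\gamma e^{-i\epsilon L_h})$,
\begin{equation}\label{char}
\sup_{t\le T,\;Z,Z'}\Big|\mathcal F_N(Z,Z')-\chi_{h_{t,Z}-h_{t,Z'}}(1/N)^{N-n}\Big|\le CN^{-(3s-1)/2}\log N .
\end{equation}
\end{theorem}

Since $\mathcal F_N(Z,Z)=1$, the $n$-particle distribution function converges in $L^1$ to $f_t^{\otimes n}$, where $f_t=f_0\circ\Phi_t^{-1}$ is the Vlasov solution. Off the diagonal, (\ref{char}) contains the characteristic function of an average of independent copies of the observable $L_h$. Closure of the hierarchy is therefore a law of large numbers for $L_h$, and it can fail when this observable has heavy tails.

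\section{Closure of the hierarchy}\label{fourth}

Assume first that $R\,m(R)\to0$ as $R\to\infty$. Then $\gamma\in H^s$ for every $s<1/2$, so Theorem~\ref{main} applies. For the cutoff $\phi_N$ at frequency $N$ we have
\[
\|\phi^{\otimes M}-\phi_N^{\otimes M}\|\to0,\qquad
\|\nabla\phi_N\|^2\le C\int_0^NR\,m(R)\,dR=o(N).
\]
Put $\theta^N_t(z)=\langle\phi_N,L_{h_{t,z}}\phi_N\rangle$, which is real and of size $o(\sqrt N)$. Taylor's formula gives
\[
\langle\phi_N,S_Z\phi_N\rangle=1-\frac iN\sum_{j\le n}\theta_t^N(z_j)+O\Big(\frac{\|\nabla\phi_N\|^2}{N^2}\Big)
=\exp\Big(-\frac iN\sum_{j\le n}\theta_t^N(z_j)+o(1/N)\Big).
\]
Raising this to the power $M$, we see that $(S_Z\phi)^{\otimes M}$ differs from $e^{-i\sum_j\theta_t^N(z_j)}\phi^{\otimes M}$ by $o(1)$ in norm, uniformly in $t$ and $Z$. By (\ref{norm}),
\begin{equation}\label{fact}
\sup_{t\le T}\big\|\rho_{N,n}(t)-(\gamma_t^N)^{\otimes n}\big\|_1\to0,\qquad
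\gamma_t^N=U_te^{-i\theta_t^N}\gamma\,e^{i\theta_t^N}U_t^* .
\end{equation}

Now let $\gamma\in H^{1/2}$. Then $R\,m(R)\to0$ and $\phi_N\to\phi$ in $H^{1/2}$. The quantity $\tr(\gamma L_h)=\langle\phi,L_h\phi\rangle$ is defined by the pairing of $H^{1/2}$ with $H^{-1/2}$. It follows that $\theta_t^N$ converges uniformly to
\[
\theta_t(z)=\int_0^tb_\tau(Q_\tau(z))\,d\tau,\qquad b_t(q)=\tr\big(\gamma L_{w_t(q,\cdot)}\big).
\]
By (\ref{half}), $\theta_t$ has bounded derivatives, so $\gamma_t=U_te^{-i\theta_t}\gamma e^{i\theta_t}U_t^*$ stays in $H^{1/2}$.

To identify $b_t$, apply the linear functional $h\mapsto\tr(\gamma L_h)$ to (\ref{volt}) in the variable $y$. With $A=A_t(q,\cdot)$ we get
\[
b_t(q)=\tr(\gamma L_A)+\int\pb{A,\theta_t}f_0\,dy .
\]
On the other hand, $e^{i\theta_t}L_Ae^{-i\theta_t}=L_A+\pb{A,\theta_t}$ and $U_t^*L_{V(q-\cdot)}U_t=L_A$. Hence $b_t(q)=\tr(\gamma_tL_{V(q-\cdot)})$. Differentiating the definition of $\gamma_t$ now gives a closed equation.

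\begin{theorem}\label{closure}
Let $V$ obey (\ref{V}) and let $\gamma$ be pure or mixed. If $R\,m(R)\to0$, the reduced density matrices factorize as in (\ref{fact}). If $\gamma\in H^{1/2}$, then $\rho_{N,n}(t)\to\gamma_t^{\otimes n}$ in trace norm, uniformly for $t\le T$. The kernel of $\gamma_t$ solves, in the sense of distributions,
\begin{equation}\label{HV}
\begin{gathered}
i\partial_t\gamma_t=\big[L_{|p|^2/2+W_t}+b_t(q),\,\gamma_t\big],\\
W_t(q)=\tr\big(\gamma_tV(q-\cdot)\big),\qquad b_t(q)=\tr\big(\gamma_tL_{V(q-\cdot)}\big).
\end{gathered}
\end{equation}
\end{theorem}

For pure states (\ref{HV}) is the Hamiltonian Vlasov equation of \cite{FKS,Neiss,NP}. The potential $b_t$ is the limit of the recoil term in (\ref{hier}).

We turn to the converse. Some condition on $V$ is needed, since free particles always factorize. We call $V$ \emph{nondegenerate} if there is no $e\neq0$ for which $e\cdot\nabla V$ is constant on a set of positive Lebesgue measure. Every real analytic even $V$ that is not invariant along some direction has this property.

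For the rest of the section $V$ is nondegenerate, and $\phi$ is a compactly supported scalar function in $H^s$ with $1/3<s\le1/2$. We assume that
\begin{equation}\label{pure}
\tr\rho_{N,1}(t)^2\to1\qquad\text{for every }t\in[0,T],
\end{equation}
and we show in three steps that $R\,m(R)\to0$.

\medskip\noindent\emph{Step 1: $\phi$ is almost invariant under the recoil flows.}
Fix $t$. Let $h=h_{t,z}-h_{t,z'}$, where $(z,z')$ is random with law $f_0\otimes f_0$. By Theorem~\ref{main},
\[
\tr\rho_{N,1}(t)^2=\E\,|\chi_h(1/N)|^{2(N-1)}+o(1).
\]
So (\ref{pure}) implies that $N(1-|\chi_h(1/N)|^2)\to0$ in probability.

The operator $e^{-i\epsilon L_h}-1$ has norm $O(|\epsilon|)$ from $H^1$ to $L^2$ and, by duality, from $L^2$ to $H^{-1}$. It is also bounded by $2$ on $L^2$. By interpolation its norm from $H^s$ to $H^{-s}$ is $O(|\epsilon|^{2s})$, so $|1-\chi_h(\epsilon)|\le C|\epsilon|^{2s}$. The function $D_h(\epsilon)=\|e^{-i\epsilon L_h}\phi-\phi\|$ is even and subadditive, and
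\[
D_h(\epsilon)^2=2\,{\rm Re}\,(1-\chi_h(\epsilon))=1-|\chi_h(\epsilon)|^2+|1-\chi_h(\epsilon)|^2 .
\]
Since $4s>1$, we obtain $ND_h(1/N)^2\to0$ in probability. For $1/(N+1)\le\epsilon\le1/N$ we have $D_h(\epsilon)\le D_h(1/N)+CN^{-2s}$. Therefore $D_h(\epsilon)^2/\epsilon\to0$ in probability as $\epsilon\downarrow0$.

Fix $\eta>0$ and call $\tau\in[\delta,4\delta]$ bad if $D_h(\tau)^2>\eta\delta$. By Fubini's theorem and Markov's inequality, the bad set has length less than $\delta/2$ with probability tending to one as $\delta\to0$. In that case, for each $|\epsilon|\le\delta$ there is $\tau\in[2\delta,3\delta]$ such that neither $\tau$ nor $\tau+\epsilon$ is bad. Subadditivity gives $D_h(\epsilon)\le2\sqrt{\eta\delta}$. Thus
\begin{equation}\label{inv}
\delta^{-1}\sup_{|\epsilon|\le\delta}D_h(\epsilon)^2\to0\quad\text{in probability as }\delta\to0 .
\end{equation}

\medskip\noindent\emph{Step 2: the recoil fields point in all directions.}
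Fix $y_0=(q_0,p_0)$. We claim that the vectors $X_{h_{t,z}-h_{t,z'}}(y_0)$, with $t\le T$ and $z,z'\in{\rm supp}\,f_0$, span $\R^{2d}$. If not, there is $e=(e_q,e_p)\neq0$ such that $e\cdot\nabla h_{t,z}(y_0)$ is independent of $z\in{\rm supp}\,f_0$ for all $t\le T$. Put $\zeta_t(q)=e\cdot\nabla_yw_t(q,y_0)$. Differentiating in $t$, we see that $\zeta_t(Q_t(z))$ is also independent of $z\in{\rm supp}\,f_0$.

At $t=0$ we have $\zeta_0(q)=-e_q\cdot\nabla V(q-q_0)$. The projection of ${\rm supp}\,f_0$ to position space has positive measure, so nondegeneracy gives $e_q=0$. Then $(e\cdot\nabla)Q_t(y_0)=te_p+O(t^2)$, and (\ref{volt}) gives
\[
\zeta_t(q)=-t\,e_p\cdot\nabla V(q-q_0)+O(t^2)\quad\text{in }C^1 .
\]
Dividing by $t$ and letting $t\to0$, we get $e_p=0$ in the same way. This is a contradiction.

\medskip\noindent\emph{Step 3: from flows to translations.}
We use a standard argument, compare \cite{Hormander}. By Step 2 we can choose $2d$ triples $(t_a,z_a,z_a')$ whose fields form a basis at $y_0$. By continuity the fields remain uniformly independent on a ball $B_0$ around $y_0$ when each pair $(z_a,z_a')$ varies in a small neighbourhood. These neighbourhoods have positive $f_0\otimes f_0$ measure. Given $\eta>0$ and a small enough $\delta$, (\ref{inv}) lets us pick a pair in each of them with $\sup_{|\epsilon|\le\delta}D_h(\epsilon)^2\le\eta\delta$.

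Let $X_1,\dots,X_{2d}$ be the resulting fields, and for $\tau\in[-\delta,\delta]^{2d}$ put
\[
F_\tau=\exp(\tau_1X_1)\circ\dots\circ\exp(\tau_{2d}X_{2d}).
\]
These maps preserve volume, so $\|\phi\circ F_\tau-\phi\|^2\le C\eta\delta$. For $y\in B_0$ the map $\tau\mapsto F_\tau(y)$ has bounded Jacobian. By the inverse function theorem its image contains the ball of radius $c\delta$ around $y$. Here $c$ and $C$ do not depend on $\eta$ or $\delta$. A change of variables gives
\[
\delta^{-2d}\int_{|x|<c\delta}dx\int_{B_0}|\phi(y+x)-\phi(y)|^2\,dy\le C\eta\delta .
\]
Finitely many such balls cover a neighbourhood of ${\rm supp}\,\phi$, and $\eta$ is arbitrary. Hence the mean of $\|\phi(\cdot+x)-\phi\|^2$ over $|x|<1/R$ is $o(1/R)$. By Plancherel's theorem this mean is at least a positive constant times $m(R)$. We conclude that $R\,m(R)\to0$.

\medskip
Finally, let $P$ exchange two particles. For a symmetric pure state we have $\tr(P\rho_{N,2})=1$, while $\tr(P\rho_{N,1}^{\otimes2})=\tr\rho_{N,1}^2$. Factorization of $\rho_{N,2}$ therefore implies (\ref{pure}). Together with Theorem~\ref{closure} this proves the following criterion.

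\begin{theorem}\label{converse}
Let $V$ be nondegenerate and obey (\ref{V}). Let $\gamma=|\phi\rangle\langle\phi|$ with $\phi$ compactly supported and in $H^s$ for some $s>1/3$. For any $T>0$ the following are equivalent:
\begin{enumerate}
\item[(i)] $R\,m(R)\to0$ as $R\to\infty$;
\item[(ii)] $\|\rho_{N,2}(t)-\rho_{N,1}(t)^{\otimes2}\|_1\to0$ for all $t\in[0,T]$;
\item[(iii)] $\tr\rho_{N,1}(t)^2\to1$ for all $t\in[0,T]$.
\end{enumerate}
\end{theorem}

\section{Discontinuous data and classical entanglement}\label{fifth}

We now compute the limit for a class of data at the threshold. Let $\Omega\subset\Gamma$ be a bounded open set with $C^2$ boundary and outer normal $\bn=(\bn_q,\bn_p)$. We take
\begin{equation}\label{wb}
\phi=g\,\mathbf 1_\Omega,\qquad g\in C^1(\Gamma;\mathbb C),\qquad\int_\Omega|g|^2=1 .
\end{equation}
A constant $g$ gives a waterbag, and a Gaussian $g$ gives a truncated Maxwellian. Since $\|\phi(\cdot+x)-\phi\|^2\le C|x|$, we have $\phi\in H^s$ for every $s<1/2$.

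For a smooth $h$ with bounded derivatives define
\begin{equation}
\sigma(h)=\frac12\int_{\partial\Omega}|g|^2\,|\bn\cdot X_h|\,dS,\qquad
\vartheta(h)=\int_\Omega X_h\cdot{\rm Im}(\bar g\nabla g)\,dy .
\end{equation}
Let $G=\exp(\epsilon X_h)$ with $\epsilon>0$. We have $1-{\rm Re}\,\chi_h(\epsilon)=\frac12\|\phi\circ G^{-1}-\phi\|^2$. On $\Omega\cap G(\Omega)$ the integrand of this squared norm is $O(\epsilon^2)$. The symmetric difference of $\Omega$ and $G(\Omega)$ is a layer of thickness $\epsilon|\bn\cdot X_h|+O(\epsilon^2)$ over $\partial\Omega$, and there the integrand is $|g|^2+O(\epsilon)$. Hence
\[
1-{\rm Re}\,\chi_h(\epsilon)=\epsilon\,\sigma(h)+o(\epsilon).
\]
For the imaginary part,
\[
{\rm Im}\,\chi_h(\epsilon)={\rm Im}\int_{\Omega\cap G(\Omega)}\bar g\,(g\circ G^{-1})\,dy=-\epsilon\,\vartheta(h)+o(\epsilon).
\]
Thus $\chi_h(1/N)^{N-n}\to e^{-\sigma(h)-i\vartheta(h)}$. By Theorem~\ref{main} and dominated convergence, $\tilde\rho_{N,n}(t)$ converges in Hilbert-Schmidt norm to the operator with kernel
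\begin{equation}\label{lim}
\tilde\rho_{\infty,n}(Z,Z')=\prod_{j=1}^n\phi(z_j)\overline{\phi(z_j')}\;
\exp\Big[-\sigma(h_{t,Z}-h_{t,Z'})-i\vartheta(h_{t,Z}-h_{t,Z'})\Big].
\end{equation}

This operator is a density matrix. To see it, let $\Xi$ be the symmetric Cauchy random measure on $\partial\Omega$ \cite{ST}, characterized by
\[
\E\exp\Big(i\int F\,d\Xi\Big)=\exp\Big(-\frac12\int_{\partial\Omega}|g|^2|F|\,dS\Big).
\]
The random field $B_t(z)=\vartheta(h_{t,z})+\int\bn\cdot X_{h_{t,z}}\,d\Xi$ is continuous in probability, so it has a measurable version. Then (\ref{lim}) reads
\begin{equation}\label{mix}
\tilde\rho_{\infty,n}=\E\,\big|e^{-iB_t}\phi\big\rangle\big\langle e^{-iB_t}\phi\big|^{\otimes n}.
\end{equation}
A sequence of density matrices that converges weakly to a density matrix converges in trace norm \cite{DA}. So the convergence holds in trace norm.

The limiting purity is
\[
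\tr\tilde\rho_{\infty,1}^2=\iint f_0(z)f_0(z')\,e^{-2\sigma(h_{t,z}-h_{t,z'})}\,dz\,dz'.
\]
By (\ref{volt}) and (\ref{h}), $X_{h_{t,z}}(y)=t\,(0,\nabla V(q-q_y))+O(t^2)$ uniformly for $z,y\in\bar\Omega$. The purity is therefore $1-\kappa t+O(t^2)$, with
\begin{equation}\label{kappa}
\kappa=\iint f_0(z)f_0(z')\int_{\partial\Omega}|g(y)|^2\,\Big|\bn_p(y)\cdot\big[\nabla V(q-q_y)-\nabla V(q'-q_y)\big]\Big|\,dS(y)\,dz\,dz' .
\end{equation}
At a point of $\bar\Omega$ where the first momentum coordinate is maximal we have $\bn_p\neq0$, and this persists on a piece of $\partial\Omega$ of positive area. If $V$ is nondegenerate and $g$ does not vanish on $\partial\Omega$, the integral over $z,z'$ is positive at each point of that piece. Hence $\kappa>0$. The von Neumann entropy of a state is at least minus the logarithm of its purity, and we arrive at our last result.

\begin{theorem}\label{jump}
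Let $V$ obey (\ref{V}) and let $\phi$ be as in (\ref{wb}). For every $n$ and $t\ge0$, the operator $\tilde\rho_{N,n}(t)$ converges in trace norm to (\ref{lim}), and
\[
\lim_{N\to\infty}\tr\rho_{N,1}(t)^2=1-\kappa t+O(t^2)\qquad\text{as }t\downarrow0 .
\]
If $V$ is nondegenerate and $g\neq0$ on $\partial\Omega$, then $\kappa>0$. The entanglement entropy between one particle and the rest then obeys
\[
\liminf_{N\to\infty}\big[-\tr\rho_{N,1}(t)\log\rho_{N,1}(t)\big]\ge\kappa t-O(t^2)>0
\]
for small $t>0$. In particular, $H^{1/2}$ in Theorem~\ref{closure} cannot be replaced by $H^s$ for any $s<1/2$.
\end{theorem}

The mechanism has a simple interpretation. Moving a tagged particle from $z$ to $z'$ displaces each background particle by an amount of order $1/N$. A smooth density hardly registers this. If the density has an edge, a number of particles of order one is pushed across it, and these particles record where the tagged particle was.

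\section{Conclusion}\label{sixth}

We restored the recoil term in the BBGKY hierarchy for KvN density matrices and solved the hierarchy in the mean-field limit, for pure and mixed product states. The solution is governed by the characteristic function of one Liouville operator, built from the dressed potential. For $H^{1/2}$ data the hierarchy closes on equation (\ref{HV}), and this Sobolev exponent is optimal. For data with a jump, a pure product state evolves into the mixture (\ref{mix}), while all distribution functions still follow the Vlasov equation. This answers, in the mean-field regime, the two questions of \cite{Kluson}: entanglement persists at $N=\infty$, and mixed states arise from the dynamics itself.

Some problems remain. The necessity in Theorem~\ref{converse} is proved only for compactly supported pure states in $H^s$ with $s>1/3$, and we do not know how to reach arbitrary $L^2$ data. We do not claim that the rate in Theorem~\ref{main} is optimal. It would also be interesting to find the regularity threshold for singular forces, where the recoil field $X_h$ is itself rough.

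\end{document}
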